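\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,dsfont}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{hyp}[thm]{Hypothesis}
\newcommand{\one}{\mathds{1}}
\newcommand{\N}{\mathds{N}}
\newcommand{\E}{\mathds{E}}
\newcommand{\PP}{\mathds{P}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[The $Q$-matrix problem]{The $Q$-matrix problem with stable and instantaneous states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $Q$-matrix problem: which matrices on a countable set are the derivative at zero of a transition function? It was solved by Feller when all states are stable and by Williams when all states are instantaneous. We treat the mixed case by imposing a nonlocal Dirichlet condition at infinity on the minimal chain. For matrices with conservative stable rows which satisfy a safety condition, we obtain explicit necessary and sufficient conditions that extend Williams' theorem. We then prove that the unrestricted problem has no solution of this kind. It contains the marriage problem for countable graphs, and the set of $Q$-matrices is complete analytic. In particular, no Borel condition on the entries characterizes it.
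\end{abstract}

\maketitle

\section{Introduction}

A Markov chain in continuous time is usually specified by its jump rates, so it is a basic question which arrays of rates belong to a chain. A \emph{transition function} on a countable set $I$ is a semigroup $P=(P(t))_{t\ge0}$ of substochastic matrices with $P(t)\to\Id$ entrywise as $t\to0$. It is \emph{honest} if $P(t)\one=\one$. By results of Doob and Kolmogorov, $Q=P'(0)$ exists entrywise and satisfies
\begin{equation}\label{eq.rate}
0\le q_{ij}<\infty\quad(i\ne j),\qquad \sum_{j\ne i}q_{ij}\le q_i:=-q_{ii}\le\infty .
\end{equation}
We call any matrix with these properties a \emph{rate matrix}, and we call it \emph{realizable} if it equals $P'(0)$ for some transition function $P$. A state $i$ is \emph{stable} if $q_i<\infty$ and \emph{instantaneous} otherwise. The \emph{$Q$-matrix problem}, which goes back to Kolmogorov \cite{Ko}, asks for a characterization of the realizable matrices.

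If all states are stable, every rate matrix is realized by Feller's minimal chain \cite{Fe40}. The opposite extreme was settled in 1976.

\begin{thm}[Williams \cite{Wi}, see also \cite{RW}]\label{t.williams}
A rate matrix on a countably infinite set, all of whose states are instantaneous, is realizable if and only if $\sum_{c\ne a,b}q_{ac}\wedge q_{bc}<\infty$ for all $a\neq b$ and there is an infinite set $K$ with $\sum_{c\in K\setminus\{a\}}q_{ac}<\infty$ for all $a$.
\end{thm}

In the mixed case, Chen and Renshaw \cite{CR} gave a criterion for conservative matrices with one instantaneous state, and further special classes are treated in \cite{Hou}. To our knowledge the general problem has remained open. In this article we allow infinitely many states of both kinds.

Our formulation of returns as a boundary condition follows Kunze's work \cite{Ku} on diffusions in unbounded domains. There, the instantaneous return of a particle from the boundary is expressed by a nonlocal Dirichlet condition, the minimal solution of the elliptic equation is obtained by monotone approximation, and the semigroup is studied through its resolvent and through domination. For us the domain is the set of stable states. Its boundary consists of the instantaneous states and of the places at infinity where the minimal chain explodes. The new feature is that the return law is not given. It is the unknown of the problem, and finding it can be a combinatorial task.

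We now fix the setting.

\begin{hyp}\label{h.main}
$Q$ is a rate matrix on $I$. Its set of stable states is $\Omega$ and its set of instantaneous states is $J$. The stable rows are \emph{conservative}, i.e.\ $\sum_{j\ne i}q_{ij}=q_i$ for $i\in\Omega$.
\end{hyp}

Under $\PP_i$, let $X=(X_k)_{k\ge0}$ be the discrete chain that starts at $i$, moves from $j$ to $j'\neq j$ with probability $q_{jj'}/q_j$ if $0<q_j<\infty$, and stays at $j$ otherwise. Give the steps conditionally independent exponential durations with means $1/q_{X_k}\in[0,\infty]$, and let $\zeta$ be their sum. This is the minimal chain, run until it enters $J$ or explodes.

Let $Z$ be the set of sequences $(x_k)$ in $I$ with $\sum_k1/q_{x_k}<\infty$, endowed with the $\sigma$-algebra of measurable shift invariant sets. Almost surely, $\zeta<\infty$ if and only if $X\in Z$. The \emph{exit law} $\omega_i$ is the law of $X$ under $\PP_i$, restricted to this $\sigma$-algebra. For $a\in J$, the sequences that are eventually equal to $a$ form an atom $[a]$ of $Z$. Fix a finite measure $\varrho=\sum_i c_i\omega_i$ with all $c_i>0$ and put
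\[
\nu_a:=\infty\cdot\omega_a+\sum_{j\ne a}q_{aj}\omega_j=f_a\varrho,\qquad Z_a:=\{f_a=\infty\}\supset[a]\qquad(a\in J),
\]
where the density $f_a$ takes values in $[0,\infty]$. We consider a lifetime condition, a neighborhood condition and a safety condition.
\begin{enumerate}
\item[(L)] $\sum_{j\in\Omega}q_{aj}\E_j(1-e^{-\zeta})<\infty$ for all $a\in J$.
\item[(N)] For distinct $a,b\in J$,
\[
\int_Z f_a\wedge f_b\,d\varrho<\infty\quad\text{and}\quad\sum_{c\in J\setminus\{a,b\}}\nu_a(Z_c)\wedge\nu_b(Z_c)<\infty .
\]
\item[(S)] There is an infinite $K\subset J$ with $\sum_{c\in K\setminus\{a\}}\nu_a(Z_c)<\infty$ for all $a\in J$.
\end{enumerate}
For $\Omega=\varnothing$, condition (L) is void, and (N) and (S) are the conditions of Theorem \ref{t.williams}. In our main result, matrices are points of the compact metrizable space $[-\infty,\infty]^{I\times I}$.

\begin{thm}\label{t.main}
Let $I$ be countably infinite.
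\begin{enumerate}[(a)]
\item Under Hypothesis \ref{h.main}, a realizable matrix satisfies {\rm(L)} and {\rm(N)}.
\item Under Hypothesis \ref{h.main} and {\rm(S)}, the matrix $Q$ is realizable if and only if it satisfies {\rm(L)} and {\rm(N)}.
\item The set of all realizable matrices is complete analytic, hence not Borel. So is the set of matrices with an honest realization. Both statements remain true within a compact set of matrices that have integer off-diagonal entries and satisfy Hypothesis \ref{h.main}, {\rm(L)} and {\rm(N)}.
\item There is a continuous family $(Q_z)_{z\in\N^\N}$ of realizable matrices for which one cannot choose realizations whose resolvent entries are Borel functions of $z$.
\end{enumerate}
\end{thm}

Part (c) answers the general $Q$-matrix problem in the negative, in the sense in which \cite{FRW} answers the conjugacy problem of ergodic theory. Any condition built from the entries by countably many sums, limits, comparisons and quantifiers over countable sets is Borel, and thus cannot characterize realizability. The criteria of Feller and Williams are of this type: by a diagonal argument, the existence of $K$ in Theorem \ref{t.williams} means that $\liminf_c\sum_{a\in F}q_{ac}=0$ for every finite $F$. Part (d) shows that Feller's minimal construction has no general Borel counterpart either.

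Parts (a) and (b) do not cover non-conservative stable rows. The matrices in (c) have instantaneous rows with finite off-diagonal sum, and we do not decide whether a Borel criterion exists when such rows are excluded.

Several ingredients are borrowed. Part (b) uses Theorem \ref{t.williams}, and the proof of (a) extends Williams' argument that distinct states have disjoint neighborhoods. Resolvent formulas of the shape \eqref{eq.R} below are classical, see \cite{Fe57,Ne,CR}. The coding of trees by marriage problems is also known, cf.\ \cite{AMS}.

Section \ref{s.prelim} collects estimates for general transition functions. In Section \ref{s.ell} we solve the elliptic equation for a given return law, and in Section \ref{s.sg} we identify the rate matrix of the resulting semigroup. Parts (a) and (b) are proved in Section \ref{s.crit}. Section \ref{s.ex} contains the examples from which (c) and (d) are deduced in Section \ref{s.compl}.

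\section{Preliminary results on transition functions}\label{s.prelim}

A transition function $P$ acts on row vectors as a $C_0$-semigroup of positive contractions on $\ell^1(I)$. Its resolvent is $R_\lambda=\int_0^\infty e^{-\lambda t}P(t)\,dt$. We use three standard facts, see \cite{An,Ch}.
\begin{enumerate}
\item[(F1)] Nonnegative matrices $(R_\lambda)_{\lambda>0}$ form the resolvent of a transition function if and only if they satisfy the resolvent equation, $\lambda R_\lambda\one\le\one$, and $\lambda R_\lambda(i,i)\to1$ as $\lambda\to\infty$ for all $i$. Honesty means $\lambda R_\lambda\one=\one$. The rates are $q_{ij}=\lim_{\lambda\to\infty}\lambda(\lambda R_\lambda(i,j)-\delta_{ij})$.
\item[(F2)] If $i$ is stable and its row is conservative, the backward equation $(\lambda+q_i)R_\lambda(i,j)=\delta_{ij}+\sum_{k\ne i}q_{ik}R_\lambda(k,j)$ holds.
\item[(F3)] (Kolmogorov's example.) Let $\alpha,\beta_n>0$ with $\sum_{n\geq 1}1/\beta_n<\infty$. The matrix on $\{0,1,\dots\}$ with $q_0=\infty$, $q_{0n}=\alpha$, $q_{n0}=q_n=\beta_n$ and no other nonzero entries has an honest realization.
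\end{enumerate}

We call a transition function $T$ \emph{transient} if its \emph{Green matrix} $\Gamma=\int_0^\infty T(t)\,dt$ has finite entries. With $c_\eps=\inf_{s\le\eps}T(s)_{jj}$ we have
\[
c_\eps T(k\eps)_{ij}\le T(t)_{ij}\le c_\eps^{-1}T((k+1)\eps)_{ij}\qquad(k\eps\le t\le(k+1)\eps).
\]
Hence $\Gamma^\eps:=\eps\sum_{k\ge0}T(\eps)^k\to\Gamma$ entrywise as $\eps\to0$. This lets us transfer facts about the \emph{skeleton}, the discrete chain with matrix $T(\eps)$. It applies in particular to $T(t)=e^{-\lambda t}P(t)$.

\begin{lem}\label{l.hit}
Let $P$ be a transition function and let $a\ne b$. Put $h_a^\lambda=R_\lambda(\cdot,a)/R_\lambda(a,a)$, $h_a=h_a^1$ and $C_a=1/R_1(a,a)$.
\begin{enumerate}[(a)]
\item If $\lambda\ge1$ and $0\le g\le1$ has finite support, then
\[
0\le\lambda R_\lambda g-\lambda R_\lambda g(a)\,h_a^\lambda\le1-h_a^\lambda\le\lambda(1-h_a).
\]
\item $1-P(t)h_a(a)\le C_at$ for $t>0$, and $\sum_{j\ne a}q_{aj}(1-h_a(j))\le C_a$.
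\item $|h_b-h_b(a)|\le C_b(1-h_a)$.
\item $h_b(a)<1$, and there is $\delta>0$ with $h_a\wedge h_b\le1-\delta$ on $I$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $\tau\in\{0,\eps,2\eps,\dots,\infty\}$ be the time at which the skeleton of $P$ first visits $a$. The discrete version of $h^\lambda_a(i)$ is $\E_ie^{-\lambda\tau}$. That of $R_\lambda g(i)-R_\lambda g(a)h_a^\lambda(i)$ is $\eps$ times the expected discounted sum of $g$ before $\tau$. It lies between $0$ and $\eps(1-e^{-\lambda\eps})^{-1}(1-\E_ie^{-\lambda\tau})$. Moreover, $1-e^{-\lambda\tau}\le\lambda(1-e^{-\tau})$. Now let $\eps\to0$.

(b) We have $1-e^{-t}P(t)h_a(a)=C_a\int_0^te^{-s}P(s)_{aa}\,ds\le C_at$. This gives the first claim, and Fatou's lemma gives the second.

(c) By (a), both $R_1(i,b)-h_a(i)R_1(a,b)$ and $(1-h_a(i))R_1(a,b)$ lie in $[0,1-h_a(i)]$. Subtract them and multiply by $C_b$.

(d) As $h_b^\lambda(a)\to0$ for $\lambda\to\infty$, the last inequality in (a) forces $h_b(a)<1$. The second claim now follows from (c).
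\end{proof}

Next we remove jumps from a transition function $T$ with generator $\mathcal G$ on $\ell^1$ and rate matrix $Q^T$. A matrix $B\ge0$ is \emph{admissible} if it has bounded row sums and $B_{ab}\le q^T_{ab}$ for $a\ne b$. We write $T^B$ for the semigroup generated by $\mathcal G-B$, and we identify functions with diagonal matrices. Duhamel's formula reads
\begin{equation}\label{eq.duh}
T^B(t)-T^{B'}(t)=\int_0^tT^{B'}(s)(B'-B)T^B(t-s)\,ds .
\end{equation}

\begin{lem}\label{l.pert}
Let $B$, $B'$ and $B_n$ be admissible.
\begin{enumerate}[(a)]
\item If $B_n\le B$ and $B_n\to B$ entrywise, then $T^{B_n}(t)\to T^B(t)$ entrywise.
\item $T^B$ is a transition function with rate matrix $Q^T-B$. If $B\le B'$, then $T^{B'}\le T^B$.
\item $T^B(t)\one+\int_0^tT^B(s)B\one\,ds\le\one$, with equality if $T$ is honest.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The $B_n$ are uniformly bounded and converge strongly on $\ell^1$, so the Dyson--Phillips series converge strongly.

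(b) Suppose first that $B$ has finitely many nonzero entries and that those off the diagonal are strictly smaller than the corresponding $q^T_{ab}$. Then $T(\eps)-\eps B\ge0$ for small $\eps$, and $T^B\ge0$ by Chernoff's product formula. Part (a) extends positivity to all admissible $B$. The other claims follow from \eqref{eq.duh}.

(c) For $0\le y\in D(\mathcal G)$ we have $\langle y\mathcal G,\one\rangle\le0$, with equality if $T$ is honest. Apply this to $y=xT^B(s)$, where $0\le x\in D(\mathcal G)$, and integrate over $s$. Such $x$ are dense in $\ell^1_+$.
\end{proof}

The last lemma recovers rates from killing that tends to infinity pointwise, but not necessarily uniformly.

\begin{lem}\label{l.kill}
Let $T$ be transient with Green matrix $\Gamma$, let $a\neq b$, and put $\Delta=\Gamma_{aa}\Gamma_{bb}-\Gamma_{ab}\Gamma_{ba}$.
\begin{enumerate}[(a)]
\item We have $\Gamma_{ab}\ge q^T_{ab}\Delta$. If $T'\le T$ is a transition function with Green matrix $\Gamma'$, then $\Gamma'_{ab}/\Gamma'_{aa}\le\Gamma_{ab}/\Gamma_{aa}$. If also $\Delta>0$, then $\Gamma'_{ab}/(\Gamma'_{aa}\Gamma'_{bb})\le\Gamma_{ab}/\Delta$.
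\item Let $k_n\ge0$ be bounded functions with $k_n\to\infty$ pointwise, and let $T_n\le T^{k_n}$ be transition functions with Green matrices $\Gamma^n$. Then
\[
\frac{\Gamma^n_{ab}}{\Gamma^n_{aa}}\to0,\qquad
\limsup_n\frac{\Gamma^n_{ab}}{\Gamma^n_{aa}\Gamma^n_{bb}}\le q^T_{ab},\qquad
\liminf_n\Big(\frac1{\Gamma^n_{aa}}-k_n(a)\Big)\ge q^T_a .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) The quotient $\Gamma^\eps_{ab}/\Gamma^\eps_{aa}$ is the expected number of visits of the skeleton to $b$ before it returns to $a$. If $\Pi$ is the matrix of first return probabilities to $\{a,b\}$, the restriction of $\Gamma^\eps$ to $\{a,b\}$ equals $\eps(\Id-\Pi)^{-1}$. Its determinant $\Delta^\eps$ is thus positive, and $\Gamma^\eps_{ab}/\Delta^\eps=\Pi_{ab}/\eps\ge T(\eps)_{ab}/\eps$. The expected number of visits and $\Pi_{ab}$ are sums of products of entries of $T(\eps)$, hence monotone in $T$. The claims follow as $\eps\to0$.

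(b) Fix $\theta>0$ and let $\tilde\Gamma^n$ be the Green matrix of $T^{k_n\wedge\theta}$, which dominates $T_n$. By Lemma \ref{l.pert}(a) and dominated convergence, $\tilde\Gamma^n$ converges entrywise to the resolvent $R^T_\theta$ of $T$. Apply (a) to the pair $T_n\le T^{k_n\wedge\theta}$, let $n\to\infty$, and then let $\theta\to\infty$. By (F1), the determinant belonging to $R^T_\theta$ is asymptotic to $\theta^{-2}$, and the first two claims follow.

By \eqref{eq.duh}, additional killing at rate $s$ in the single state $a$ adds $s$ to the reciprocal of the Green matrix at $(a,a)$. Hence $1/\Gamma^n_{aa}\ge1/\tilde\Gamma^n_{aa}+k_n(a)-\theta$ for large $n$. Since $1/R^T_\theta(a,a)-\theta\to q_a^T$, the third claim follows.
\end{proof}

\section{The elliptic equation}\label{s.ell}

In this section and the next we assume Hypothesis \ref{h.main} and (L). Exhaust $\Omega$ by finite sets, invert $\lambda-Q$ on each of them, and extend the inverses by zero to $I\times I$. They increase to Feller's minimal resolvent $\Phi_\lambda$. The entry $\Phi_\lambda(i,j)$ is the expected $\lambda$-discounted time that the minimal chain spends at $j$ before $\zeta$. It vanishes if $i\in J$ or $j\in J$.

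A \emph{return map} is a measurable $\pi:Z\to J$ with $\pi=a$ on $[a]$. It defines the $I\times J$ matrices
\[
\xi_\lambda(i,b)=\E_i\big[e^{-\lambda\zeta};\ \zeta<\infty,\ \pi(X)=b\big]\qquad(\lambda\ge0).
\]
For bounded $g$ on $I$ and $v$ on $J$, the function $u=\Phi_\lambda g+\xi_\lambda v$ solves $\lambda u-Qu=g$ on $\Omega$ and equals $v$ on $J$. By martingale convergence, it satisfies the nonlocal Dirichlet condition
\[
\lim_{k\to\infty}u(X_k)=u(\pi(X))\quad\text{almost surely on }\{\zeta<\infty\}.
\]
To determine $v$, we need a chain on $J$. We also allow excursions from $J$ that enter $\Omega$ from infinity.

\begin{hyp}\label{h.return}
We are given a return map $\pi$ and the following data.
\begin{enumerate}[(i)]
\item Nonnegative $J\times\Omega$ matrices $(\gamma_\lambda)_{\lambda>0}$ with finite row sums such that $\gamma_\mu-\gamma_\lambda=(\lambda-\mu)\gamma_\lambda\Phi_\mu$, such that $\lambda\gamma_\lambda\to0$ entrywise as $\lambda\to\infty$, and such that $\gamma_\lambda(a,j)>0$ implies $\xi_0(j,a)=1$. We let $\eta_\lambda$ be the $J\times I$ matrix which is $\Id$ on $J\times J$ and $Q_{J\Omega}\Phi_\lambda+\gamma_\lambda$ on $J\times\Omega$.
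\item A function $w:J\to[1,\infty)$ with $w\ge\eta_1\one$. (By (L), $\eta_1\one$ is finite.)
\item A transition function $T$ on $J$ with $q^T_{ab}=\tilde q_{ab}/w_a$ for $a\ne b$, where $\tilde q_{ab}:=\nu_a(\pi=b)$.
\end{enumerate}
For each $a\in J$ we require that $q^T_a=\infty$ or that $\lambda\gamma_\lambda\one(a)\to\infty$ as $\lambda\to\infty$.
\end{hyp}

The Markov property of the minimal chain and (i) give
\begin{equation}\label{eq.xieta}
\xi_\mu-\xi_\lambda=(\lambda-\mu)\Phi_\lambda\xi_\mu,\qquad
\eta_\mu-\eta_\lambda=(\lambda-\mu)\eta_\lambda\Phi_\mu ,
\end{equation}
where $\mu=0$ is allowed in the first identity. Put $\kappa_a=\sum_{j\in\Omega}q_{aj}\PP_j(\zeta=\infty)$, which is finite by (L), and define the $J\times J$ matrix
\[
V_\lambda:=\kappa+\lambda\eta_\lambda\xi_0 .
\]
Using \eqref{eq.xieta} and $\lambda\eta_\lambda(\one-\xi_0\one)=\kappa$, we find
\begin{equation}\label{eq.V}
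V_\lambda-V_\mu=(\lambda-\mu)\eta_\lambda(\xi_0-\mu\Phi_\mu\xi_0)=(\lambda-\mu)\eta_\lambda\xi_\mu,\qquad V_\lambda\one=\lambda\eta_\lambda\one .
\end{equation}
In particular, $V_\lambda-V_\mu\ge(\lambda-\mu)\Id$ for $\lambda\ge\mu$, and $V_\lambda\one\le(\lambda\vee1)w$. For $a\neq b$ the matrix $\gamma_\lambda$ does not contribute to $V_\lambda(a,b)$, so
\begin{equation}\label{eq.off}
V_\lambda(a,b)=\sum_{j\in\Omega}q_{aj}(\xi_0-\xi_\lambda)(j,b)\ \uparrow\ \tilde q_{ab}-q_{ab}\qquad(\lambda\to\infty).
\end{equation}
Thus $B_\lambda:=w^{-1}V_\lambda$ is admissible for $T$. We set
\begin{equation}\label{eq.R}
T_\lambda:=T^{B_\lambda},\qquad G_\lambda:=\Big(\int_0^\infty T_\lambda(t)\,dt\Big)w^{-1},\qquad R_\lambda:=\Phi_\lambda+\xi_\lambda G_\lambda\eta_\lambda .
\end{equation}

\begin{prop}\label{p.pseudo}
Assume Hypothesis \ref{h.return}. Then each $T_\lambda$ is transient, the family $(R_\lambda)$ satisfies the resolvent equation, and $\lambda R_\lambda\one\le\one$. Equality holds if $T$ is honest and $w$ is bounded.
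\end{prop}

\begin{proof}
Lemma \ref{l.pert}(c) yields $G_\lambda V_\lambda\one\le\one$. As $V_\lambda\one\ge\lambda$, this shows that $T_\lambda$ is transient. By \eqref{eq.V},
\[
\lambda R_\lambda\one=\lambda\Phi_\lambda\one+\xi_\lambda G_\lambda V_\lambda\one\le\lambda\Phi_\lambda\one+\xi_\lambda\one=\one .
\]
If $w$ is bounded, then $T_\lambda(t)\one\le e^{-\lambda t/\sup w}\to0$. If in addition $T$ is honest, we get $G_\lambda V_\lambda\one=\one$, and equality holds above.

Integrating \eqref{eq.duh} over $t$ gives $G_\mu-G_\lambda=G_\lambda(V_\lambda-V_\mu)G_\mu$. Together with \eqref{eq.xieta} and \eqref{eq.V}, this shows
\begin{align*}
(\lambda-\mu)R_\lambda R_\mu&=\Phi_\mu-\Phi_\lambda+(\xi_\mu-\xi_\lambda)G_\mu\eta_\mu\\
&\quad+\xi_\lambda G_\lambda(\eta_\mu-\eta_\lambda)+\xi_\lambda(G_\mu-G_\lambda)\eta_\mu=R_\mu-R_\lambda .\qedhere
\end{align*}
\end{proof}

\section{The semigroup}\label{s.sg}

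It remains to check that the returns create no additional direct jumps.

\begin{thm}\label{t.gen}
Under Hypothesis \ref{h.return}, $(R_\lambda)$ is the resolvent of a transition function with rate matrix $Q$. It is honest if $T$ is honest and $w$ is bounded.
\end{thm}

\begin{proof}
Unless stated otherwise, limits are taken as $\lambda\to\infty$. Note that $R_\lambda=G_\lambda$ on $J\times J$. For fixed $\mu$ and $\lambda\geq\mu$, let $k_\lambda\ge(\lambda-\mu)/w$ be the diagonal of $B_\lambda-B_\mu$. Then $T_\lambda\le(T_\mu)^{k_\lambda}$, so Lemma \ref{l.kill} applies with $T_\mu$ in place of $T$.

\emph{Step 1.} Fix $a\in J$ and put $e_\lambda(j)=R_\lambda(a,j)/R_\lambda(a,a)$. By Lemma \ref{l.kill}, for $b\in J$ we have $e_\lambda(b)\le e_1(b)$ if $\lambda\ge1$, and $e_\lambda(b)\to\delta_{ab}$. For $j\in\Omega$ and $\lambda\geq1$,
\[
e_\lambda(j)=\sum_{b\in J}e_\lambda(b)\eta_\lambda(b,j)\le e_1(j).
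\]
Since $\Phi_1(j,j)\ge(1+q_j)^{-1}$, the resolvent equation for $\Phi$ and \eqref{eq.xieta} give
\[
(\lambda-1)\Phi_\lambda(i,j)\le(1+q_j)\Phi_1(i,j),\qquad(\lambda-1)\eta_\lambda(b,j)\le(1+q_j)\eta_1(b,j).
\]
By dominated convergence, the first bound and $\lambda\gamma_\lambda\to0$ yield $\lambda\eta_\lambda(b,j)\to q_{bj}$. The second bound then yields
\begin{equation}\label{eq.e}
\lambda e_\lambda(j)\to q_{aj}\qquad(j\in\Omega).
\end{equation}

\emph{Step 2.} By the resolvent equation,
\[
\frac1{R_\lambda(a,a)}-\frac1{R_1(a,a)}=(\lambda-1)\sum_{j\in I}e_\lambda(j)\frac{R_1(j,a)}{R_1(a,a)} .
\]
As $e_1$ is summable, Step 1 shows that the sum tends to $1$. Hence $\lambda R_\lambda(a,a)\to1$. For $i\in\Omega$ we have $\lambda R_\lambda(i,i)\ge\lambda/(\lambda+q_i)\to1$. By (F1) and Proposition \ref{p.pseudo}, $(R_\lambda)$ is the resolvent of a transition function, which is honest in the stated case. Call its rate matrix $Q'$.

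By \eqref{eq.e}, $Q'=Q$ on $J\times\Omega$. By construction, the columns of $R_\lambda$ solve the backward equation for $Q$ at every $i\in\Omega$. Multiplying that equation by $\lambda$ and passing to the limit shows that $Q'=Q$ on $\Omega\times I$.

\emph{Step 3.} Let $a\ne b$ be in $J$. Lemma \ref{l.kill}(b) and Step 2 give
\[
q'_{ab}=\lim\frac{G_\lambda(a,b)}{G_\lambda(a,a)G_\lambda(b,b)}\le w_aq^{T_\mu}_{ab}=\tilde q_{ab}-V_\mu(a,b).
\]
Letting $\mu\to\infty$ and using \eqref{eq.off}, we get $q'_{ab}\le q_{ab}$. On the other hand, $w_aq^{T_\lambda}_{ab}\ge q_{ab}$. So Lemma \ref{l.kill}(a), applied to $T_\lambda$, gives
\[
G_\lambda(a,b)\ge q_{ab}\big(G_\lambda(a,a)G_\lambda(b,b)-G_\lambda(a,b)G_\lambda(b,a)\big).
\]
Multiplying by $\lambda^2$ shows $q'_{ab}\ge q_{ab}$.

Finally, the last claim of Lemma \ref{l.kill}(b), with $\mu=1$, implies
\[
\liminf\Big(\frac1{R_\lambda(a,a)}-V_\lambda(a,a)\Big)\ge w_aq^T_a-V_1(a,a).
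\]
Since $V_\lambda(a,a)\ge\lambda+\lambda\gamma_\lambda\one(a)$, the last requirement of Hypothesis \ref{h.return} yields $q'_a=\lim(1/R_\lambda(a,a)-\lambda)=\infty$.
\end{proof}

\section{Realizability under the safety condition}\label{s.crit}

\begin{proof}[Proof of Theorem \ref{t.main}(a)]
Let $P$ realize $Q$, let $a\in J$, and let $h_a$ be as in Lemma \ref{l.hit}. By (F2),
\[
h_a(X_n)\prod_{k<n}\frac{q_{X_k}}{1+q_{X_k}}
\]
is a bounded martingale, where a factor is read as $1$ if $X_k\in J$. The infinite product equals $\E[e^{-\zeta}\mid X]$ and is positive exactly on $Z$. Hence $g_a=\lim_nh_a(X_n)$ exists almost everywhere on $Z$, is shift invariant, and satisfies $h_a(j)=\E_j[e^{-\zeta}g_a]$. Consequently $1-h_a(j)$ dominates both $\E_j(1-e^{-\zeta})$ and $\int_Z(1-g_a)\,d\omega_j$. Lemma \ref{l.hit}(b) now gives (L) and
\[
\int_Z(1-g_a)\,d\nu_a<\infty .
\]
In particular, $g_a=1$ almost everywhere on $Z_a$.

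Let $a\ne b$ and take $\delta$ from Lemma \ref{l.hit}(d). The sets $F_a=\{g_a\le1-\delta\}$ and $F_b=\{g_b\le1-\delta\}$ cover $Z$ up to a null set, and $M:=\nu_a(F_a)+\nu_b(F_b)$ is finite. Thus $\int f_a\wedge f_b\,d\varrho\le M$. It follows that the sets $Z_c$, $c\in J$, are disjoint up to null sets. By Lemma \ref{l.hit}(c), $g_a=h_a(c)$ and $g_b=h_b(c)$ almost everywhere on $Z_c$. So each $Z_c$ lies in $F_a$ or in $F_b$ up to a null set, and the sum in (N) is at most $M$.
\end{proof}

For the converse we have to find a return map.

\begin{lem}\label{l.route}
If $J\neq\varnothing$ and {\rm(N)} holds, then there is a return map $\pi$ such that, for $a\neq b$,
\[
\nu_a(\pi=b)=\nu_a(Z_b)+\eps_{ab},\quad\text{where }\nu_a(Z_b)<\infty,\ \eps_{ab}\geq0\text{ and }\sum_{b\ne a}\eps_{ab}<\infty .
\]
\end{lem}

\begin{proof}
By (N), $\nu_a(Z_b)=\int_{Z_b}f_a\wedge f_b\,d\varrho<\infty$. After changing the densities on a null set, we may assume that the sets $Z_b\supset[b]$ are disjoint. Let $Z'$ be the complement of their union. Number the elements of $J$ by $1,2,\dots$ and put
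\[
U_b=Z'\cap\{f_b>M_b\}\cap\bigcap_{a<b}\{f_b>f_a\}.
\]
For $a<b$ we have $\nu_a(U_b)\le\int_{\{M_b<f_b<\infty\}}f_a\wedge f_b\,d\varrho$. We choose $M_b$ so large that this is at most $2^{-b}$ for all $a<b$. Moreover,
\[
\nu_b(Z'\setminus U_b)\le M_b\varrho(Z)+\sum_{a<b}\int f_a\wedge f_b\,d\varrho<\infty .
\]
The sets $W_b=U_b\setminus\bigcup_{c>b}U_c$ are disjoint, and these estimates give $\nu_b(Z'\setminus W_b)<\infty$. Let $\pi=b$ on $Z_b\cup W_b$ and $\pi=1$ elsewhere. Then $\sum_{b\ne a}\eps_{ab}\le\nu_a(Z'\setminus W_a)<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}(b)]
Necessity is part (a). Assume (L), (N) and (S). Take $\pi$ from Lemma \ref{l.route}, $\gamma_\lambda=0$ and $w=\eta_1\one$. The numbers $\nu_a(Z_b)$, $a\neq b$, satisfy the two conditions of Theorem \ref{t.williams}. These conditions survive the addition of summable rows and the division of row $a$ by $w_a\geq1$. Hence there is a transition function $T$ on $J$ with $q^T_{ab}=\tilde q_{ab}/w_a$ and $q_a^T=\infty$. Thus Hypothesis \ref{h.return} holds, and Theorem \ref{t.gen} shows that $Q$ is realizable.
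\end{proof}

\section{Examples}\label{s.ex}

Without (S), instantaneous states may have to compete for the points of the exit boundary. Let $\N=\{1,2,\dots\}$ and let $A=(A_n)_{n\in\N}$ be a sequence of subsets of $\N$. A \emph{transversal} of $A$ is an injective map $\varphi:\N\to\N$ with $\varphi(n)\in A_n$ for all $n$.

We define a rate matrix $Q_A$. Its instantaneous states are $a_0,a_1,a_2,\dots$. Its stable states form \emph{ladders} $(x_{m,k})_{k\in\N}$, one for each $m\in\N$, and \emph{chutes} $(y_{n,m,l,k})_{k\in\N}$, one for each $(n,m,l)\in\N^3$. The stable rows are conservative, and the nonzero off-diagonal rates are the following.
\[
\begin{array}{ll}
\text{transition}&\text{rate}\\ \hline
a_0\to a_n\ \text{ and }\ a_0\to x_{m,1}&1\\
a_n\to a_0&2^n\\
x_{m,k}\to x_{m,k+1}&2^{m+k}\\
y_{n,m,l,k}\to y_{n,m,l,k-1}\quad(k\geq2)&2^{l+k}\\
y_{n,m,l,1}\to a_n&2^l\\
y_{n,m,l,1}\to x_{m,l}\quad\text{if }m\in A_n&2^l\\
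y_{n,m,l,1}\to a_0\quad\text{if }m\notin A_n&2^l
\end{array}
\]
Up to a null set, $Z$ consists of the atoms $[a_n]$ and of one atom for the top of each ladder. We have $Z_{a_n}=[a_n]$ for all $n\geq0$, and (N) is immediate. Condition (L) holds because the mean of $\zeta$ from $x_{m,k}$ is $2^{1-m-k}$. Condition (S) fails because $\nu_{a_0}([a_n])=1$ for all $n\geq1$.

For $n\geq1$, the state $a_n$ must be left at infinite rate, although its direct jumps have finite total rate. The proof below shows that this is possible only if the top of some ladder $m\in A_n$ is returned to $a_n$.

\begin{prop}\label{p.marriage}
The following are equivalent.
\begin{enumerate}[(i)]
\item $A$ has a transversal.
\item $Q_A$ has an honest realization.
\item $Q_A$ is realizable.
\end{enumerate}
Moreover, for any realization the sets $D_n=\{m:\lim_kh_{a_n}(x_{m,k})=1\}$, $n\in\N$, are pairwise disjoint and satisfy $A_n\cap D_n\ne\varnothing$.
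\end{prop}

\begin{proof}
(i) $\Rightarrow$ (ii). Let $\varphi$ be a transversal. Let $\pi$ send the top of ladder $\varphi(n)$ to $a_n$ and all other tops to $a_0$.

Fix $n$ and $l$. The mean holding times in the chute $(n,\varphi(n),l)$ sum to $2^{-l}$. We can therefore start the minimal chain at infinity in this chute: it passes through all states of the chute in decreasing order, with independent exponential holding times, and then continues according to $Q_A$. Its lifetime $\zeta_{n,l}$ is positive and has mean at most $2^{1-l}$. Let $\gamma_\lambda(a_n,\cdot)$ be the sum over $l$ of the expected $\lambda$-discounted occupation measures of these processes, and let $\gamma_\lambda(a_0,\cdot)=0$.

Then $\gamma_\lambda\one\le2$, and the identity in Hypothesis \ref{h.return}(i) follows from the Markov property. A given state $j$ can be reached for only finitely many $l$, and only after a positive time. Hence $\lambda\gamma_\lambda(a_n,j)\to0$. From each state that is visited, the minimal chain ends in $a_n$ or at the top of ladder $\varphi(n)$, so $\xi_0(\cdot,a_n)=1$ there. Furthermore,
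\[
\lambda\gamma_\lambda\one(a_n)=\sum_{l}\E\big(1-e^{-\lambda\zeta_{n,l}}\big)\to\infty\qquad(n\ge1).
\]
We may take $w=3$. The only nonzero induced rates are $\tilde q_{a_0a_n}=2$ and $\tilde q_{a_na_0}=2^n$. So (F3) provides an honest $T$ as in Hypothesis \ref{h.return}(iii), with $q^T_{a_0}=\infty$. Theorem \ref{t.gen} yields (ii).

(ii) $\Rightarrow$ (iii) is trivial, and (iii) $\Rightarrow$ (i) follows from the last assertion, which we now prove. Let $P$ realize $Q_A$. By (F2), the value of $h_{a_n}$ at a stable state is at most the average of its values at the successors of that state, for every $n\geq0$. In particular, $h_{a_n}$ is nondecreasing along each ladder, so $D_n$ is well defined. The sets $D_n$ are disjoint by Lemma \ref{l.hit}(d).

Fix $n\ge1$, write $a=a_n$, and assume that $A_n\cap D_n=\varnothing$. We will show that $q_a<\infty$, which is a contradiction.

\emph{Step 1.} Lemma \ref{l.hit}(b) at the state $a_0$ shows that $h_{a_0}(a_m)\to1$ and $\inf_kh_{a_0}(x_{m,k})=h_{a_0}(x_{m,1})\to1$ as $m\to\infty$. By Lemma \ref{l.hit}(d), $h_a$ is thus uniformly bounded away from $1$ on all but finitely many instantaneous states and all but finitely many ladders. It is also smaller than $1$ at each instantaneous state other than $a$, and its supremum on each ladder $m\notin D_n$ is smaller than $1$. Hence there is $\delta>0$ with $h_a\le1-2\delta$ on $J\setminus\{a\}$ and on all ladders $m\notin D_n$.

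Each chute $(n',m,l)$ has two equally likely exits, and $h_a\le1-2\delta$ at one of them at least. If $n'\ne n$, this is the exit $a_{n'}$. If $n'=n$, it is the other exit, which is $a_0$ or lies on a ladder $m\in A_n$. Hence $h_a\le1-\delta$ on all chutes.

Let $H$ be the union of the ladders $m\in D_n$. We have shown that $h_a\le1-\delta$ outside $H\cup\{a\}$. With $C=C_a/\delta$, Lemma \ref{l.hit}(b) gives
\begin{equation}\label{eq.leave}
1-P(t)\one_{H\cup\{a\}}(a)\le Ct\qquad(t>0).
\end{equation}

\emph{Step 2.} Fix $\lambda\ge1$ and $M\in\N$, and let $H_M=\{x_{m,k}\in H:m,k\le M\}$. Put
\[
\sigma=\frac{\lambda R_\lambda\one_{H_M}(a)}{R_\lambda(a,a)},\qquad g=\lambda\one_{H_M}-\sigma\one_{\{a\}},\qquad u=R_\lambda g .
\]
By Lemma \ref{l.hit}(a), $0\le u\le1\wedge\lambda(1-h_a)$. So $u(a)=0$, and $u$ tends to $0$ along each ladder in $H$. By (F2), $u(x_{m,k})\le u(x_{m,k+1})$ whenever $x_{m,k}\in H\setminus H_M$. Therefore $u=0$ on $H\setminus H_M$. Since $H_M$ is finite and $q_{aj}=0$ for $j\in H_M$, we infer from \eqref{eq.leave} that
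\[
\limsup_{t\to0}t^{-1}P(t)u(a)\le C .
\]
On the other hand, evaluating $u-e^{-\lambda t}P(t)u=\int_0^te^{-\lambda s}P(s)g\,ds$ at $a$ shows that $t^{-1}P(t)u(a)\to-g(a)=\sigma$. Thus $\sigma\le C$. Letting $M\to\infty$, we obtain
\[
\lambda R_\lambda\one_H(a)\le CR_\lambda(a,a)\le C/\lambda .
\]
The Laplace transform of \eqref{eq.leave} reads $1-\lambda R_\lambda(a,a)-\lambda R_\lambda\one_H(a)\le C/\lambda$. Adding the two estimates gives $\lambda(1-\lambda R_\lambda(a,a))\le2C$ for all $\lambda\ge1$. By (F1), $q_a\le2C<\infty$.
\end{proof}

\section{Complexity of the general problem}\label{s.compl}

A subset of a Polish space is \emph{complete analytic} if it is analytic and every analytic subset of $\N^\N$ is its preimage under a continuous map. Such a set is not Borel. We use two classical results. The set of trees on $\N$ that have an infinite branch is complete analytic \cite[Theorem 27.1]{Ke}. There is a closed set $F\subset\N^\N\times\N^\N$ whose sections $F_z$ are all nonempty, but which contains the graph of no Borel map defined on $\N^\N$, see \cite[Section 18]{Ke}.

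\begin{proof}[Proof of Theorem \ref{t.main}(c)]
Consider the pairs consisting of a matrix $Q$ and a family $(R_\lambda)$, indexed by the positive rationals, which satisfy the conditions and the formula for the rates in (F1). These pairs form a Borel set. By the resolvent equation, each such family is locally Lipschitz in $\lambda$ and extends to a resolvent. The set of realizable matrices is thus the projection of a Borel set, and so it is analytic. Honesty is one more Borel condition.

Now enumerate the finite sequences of natural numbers, so that they serve as the indices $n$ and $m$ of Section \ref{s.ex}. For a tree $\mathcal T$, let $\mathrm{succ}(s)$ be the set of immediate successors of $s$ that lie in $\mathcal T$. Put
\[
A_\varnothing=\mathrm{succ}(\varnothing),\qquad A_s=\{s\}\cup\mathrm{succ}(s)\quad(s\ne\varnothing).
\]
If $\varnothing=s_0,s_1,s_2,\dots$ is a branch of $\mathcal T$, we get a transversal by mapping $s_k$ to $s_{k+1}$ and fixing all other sequences. Conversely, let $\varphi$ be a transversal and put $s_k=\varphi^k(\varnothing)$. Then $s_1\in\mathrm{succ}(s_0)$. If $s_k\in\mathrm{succ}(s_{k-1})$, injectivity gives $\varphi(s_k)\ne\varphi(s_{k-1})=s_k$, so $s_{k+1}\in\mathrm{succ}(s_k)$. Thus $(s_k)$ is a branch.

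By Proposition \ref{p.marriage}, the existence of a branch is therefore equivalent to realizability of $Q_A$, and also to honest realizability. The maps $\mathcal T\mapsto A$ and $A\mapsto Q_A$ are continuous, and the matrices $Q_A$ form a compact set with the properties listed in (c). This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}(d)]
Write the closed set $F$ above as the set of branches of a tree on $\N\times\N$. Its section trees $\mathcal T(z)$ depend continuously on $z$, and $F_z$ is the set of branches of $\mathcal T(z)$. Let $A(z)$ be the associated sequence of sets and put $Q_z=Q_{A(z)}$. Every $Q_z$ is realizable.

Suppose that realizations could be chosen with Borel resolvent entries. Then the sets $D_n(z)$ of Proposition \ref{p.marriage} would be Borel functions of $z$. So would the transversal $n\mapsto\min(A_n(z)\cap D_n(z))$ and the branch that it determines. This contradicts the choice of $F$.
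\end{proof}

\begin{thebibliography}{99}
\bibitem{AMS} R.~Aharoni, M.~Magidor and R.~A.~Shore, \emph{On the strength of K\"onig's duality theorem for infinite bipartite graphs}, J. Combin. Theory Ser. B \textbf{54} (1992), 257--290.
\bibitem{An} W.~J.~Anderson, \emph{Continuous-Time Markov Chains}, Springer, 1991.
\bibitem{CR} A.~Chen and E.~Renshaw, \emph{Existence and uniqueness criteria for conservative uni-instantaneous denumerable Markov processes}, Probab. Theory Related Fields \textbf{94} (1993), 427--456.
\bibitem{Ch} K.~L.~Chung, \emph{Markov Chains with Stationary Transition Probabilities}, 2nd ed., Springer, 1967.
\bibitem{Fe40} W.~Feller, \emph{On the integro-differential equations of purely discontinuous Markoff processes}, Trans. Amer. Math. Soc. \textbf{48} (1940), 488--515.
\bibitem{Fe57} W.~Feller, \emph{On boundaries and lateral conditions for the Kolmogorov differential equations}, Ann. of Math. \textbf{65} (1957), 527--570.
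\bibitem{FRW} M.~Foreman, D.~J.~Rudolph and B.~Weiss, \emph{The conjugacy problem in ergodic theory}, Ann. of Math. \textbf{173} (2011), 1529--1586.
\bibitem{Hou} Z.~Hou et al., \emph{The $Q$-Matrix Problem for Markov Chains} (Chinese), Hunan Science and Technology Press, 1994.
\bibitem{Ke} A.~S.~Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.
\bibitem{Ko} A.~N.~Kolmogorov, \emph{On the differentiability of the transition probabilities in stationary Markov processes with a denumerable number of states} (Russian), Moskov. Gos. Univ. U\v{c}enye Zapiski Mat. \textbf{148} (1951), 53--59.
\bibitem{Ku} M.~C.~Kunze, \emph{Diffusion with nonlocal Dirichlet boundary conditions on unbounded domains}, arXiv preprint, October 2018.
\bibitem{Ne} J.~Neveu, \emph{Lattice methods and submarkovian processes}, Proc. Fourth Berkeley Symposium, Vol.~II, 1961, 347--391.
\bibitem{RW} L.~C.~G.~Rogers and D.~Williams, \emph{Diffusions, Markov Processes and Martingales}, Vol.~1, 2nd ed., Cambridge University Press, 2000.
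\bibitem{Wi} D.~Williams, \emph{The $Q$-matrix problem}, S\'eminaire de Probabilit\'es X, Lecture Notes in Math. 511, Springer, 1976, 216--234.
\end{thebibliography}
\end{document}
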